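# Weak Kőnig's Lemma, Omniscience Principles and Sibling-Free Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brattka and Gherardi proved that Weak Kőnig's Lemma is strongly Weihrauch equivalent to the parallelization of the lesser limited principle of omniscience $\mathsf{LLPO}$. We give a simpler proof, which does not compare subtrees or search through the levels of a tree. It rests on one observation: a list of binary words can be rewritten, word by word, into a list that generates the same open set and never contains both $w0$ and $w1$. The observation also yields the effective compactness of Cantor space. From these facts we derive the closure of weakly computable operations under composition, the computability of the single-valued ones, the separation of the omniscience principles and the selection theorem.

## 1. Introduction

Our aim is to simplify the proof of the central theorem of Brattka and Gherardi [BG11, Theorem 8.2],

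$$\mathsf{WKL}\equiv_{\mathrm{sW}}\widehat{\mathsf{LLPO}}.$$

It says that finding a path in an infinite binary tree is uniformly the same task as making countably many independent binary choices, each with at most one wrong answer. It links the omniscience principles to results of analysis such as the Hahn-Banach Theorem [GM09].

One direction is immediate. For the other, the standard proofs ask $\mathsf{LLPO}$ at every node which successor to take and follow the answers from the root. We do the same. The work lies in posing the questions.

The shortest way known to us is the separation argument of reverse mathematics [Sim09, Lemma IV.4.4]. It forbids a node if some level of the tree contains an extension of its sibling but none of the node itself. A comparison of levels shows that two siblings are never both forbidden. An induction then shows that the subtree above the current node stays infinite. The proof in [BG11] is a variant of this argument. Gherardi and Marcone [GM09] proved the corresponding equivalence for the separation problem, and constructive counterparts are due to Ishihara [Ish90] and to Berger, Ishihara and Schuster [BIS12]. See [BGP21] for a survey.

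We use a different rule. The words outside the tree are read one at a time, and for each we forbid *its longest prefix whose sibling is not yet forbidden*. Two siblings are then never both forbidden, by construction, and the only thing to check is that the set of excluded sequences is unchanged. This single inclusion replaces the search through levels, the comparison of subtrees and the induction on infinite subtrees.

The rule accepts any list of words. It therefore handles closed sets directly, without converting them into decidable trees, and it proves the effective compactness of Cantor space as well. Since the separation argument is already short, the gain lies more in the number of ingredients than in length. Merging siblings is a familiar device, for instance in the buddy system of storage allocation [Kno65], but we have not found it used for this reduction.

Section 2 fixes the definitions, and Section 3 contains the whole proof of the main theorem. In Section 4 we deduce the results of [BG11] on weak computability, and in Section 5 those on compact choice and selection. These two sections follow the non-deterministic approach of Ziegler [Zie07] and of Brattka, de Brecht and Pauly [BBP12], and we claim no new method there. They also correct two statements of [BG11]. No result of the cited papers is assumed.

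## 2. Weihrauch reducibility and omniscience principles

In this section we recall the operations to be compared. The points of a represented space have *names* in $\mathbb N^{\mathbb N}$, and multi-valued functions have non-empty values on their domains.

**Definition 2.1 (Weihrauch reducibility).** We write $f\le_{\mathrm W}g$ if there are computable partial functions $K,H$ on $\mathbb N^{\mathbb N}$ with the following property. If $p$ names $x\in\operatorname{dom}(f)$, then $K(p)$ names some $y\in\operatorname{dom}(g)$, and $H\langle p,r\rangle$ names a member of $f(x)$ whenever $r$ names a member of $g(y)$. We write $f\le_{\mathrm{sW}}g$ if $H$ needs only $r$.

This is the pointwise form of the definition by realizers in [BG11]. Both relations are transitive.

Let $2^*$ be the set of binary words, $\varepsilon$ the empty word and $x[n]$ the prefix of $x$ of length $n$. For $V\subseteq2^*$, the set $V2^{\mathbb N}$ consists of the binary sequences with a prefix in $V$. A *list* of $V$ shows at each step one word or nothing, and $V$ is the set of words shown.

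**Definition 2.2 (Principles).**

- $\mathsf{LPO}(p)$ is $0$ if $p\in\mathbb N^{\mathbb N}$ contains a zero, and $1$ otherwise.
- $\mathsf{LLPO}(q):=\{i\in\{0,1\}:(\forall s)\;q(2s+i)=0\}$, for $q\in\mathbb N^{\mathbb N}$ with at most one non-zero entry.
- $\mathsf{WKL}$ maps an infinite binary tree $T$, given by its characteristic function, to its set $[T]$ of infinite paths.
- $\mathsf C_{2^{\mathbb N}}$ maps a non-empty closed set $A=2^{\mathbb N}\setminus V2^{\mathbb N}$, given by a list of $V$, to its points.

The *parallelization* $\widehat f$ maps $(x_k)_{k\in\mathbb N}$ to $\prod_k f(x_k)$. Using a computable bijection, we may index its coordinates by words instead of numbers.

## 3. Sibling-free sets and Weak Kőnig's Lemma

In this section we prove the main theorem, after one lemma.

**Definition 3.1 (Siblings).** The words $w0$ and $w1$ are *siblings*. The empty word has no sibling. A set of words is *sibling-free* if it contains no two siblings.

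**Lemma 3.2 (Sibling-free generators).** *From a list of $V\subseteq2^*$ one can compute a list of a sibling-free set $D$ with $D2^{\mathbb N}=V2^{\mathbb N}$.*

*Proof.* We build $D=\bigcup_sD_s$, starting with $D_0:=\emptyset$. If step $s$ shows nothing, let $D_{s+1}:=D_s$. If it shows $v$, let $D_{s+1}:=D_s\cup\{u\}$, where

$$u:=\text{the longest prefix of $v$ that has no sibling in $D_s$}.$$

Such a prefix exists because $\varepsilon$ qualifies, and no step creates a pair of siblings.

A sequence that extends $u$ either extends $v$ or branches off into the sibling of a prefix of $v$ longer than $u$. All those siblings lie in $D_s$. Hence

$$v2^{\mathbb N}\subseteq u2^{\mathbb N}\subseteq v2^{\mathbb N}\cup D_s2^{\mathbb N}.$$

So adding $u$ has the same effect on $D_s2^{\mathbb N}$ as adding $v$, and the claim follows. ∎

For instance, the list $000,\,01,\,001$ becomes $000,\,01,\,0$.

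**Theorem 3.3 (Weak Kőnig's Lemma).** $\mathsf{WKL}\equiv_{\mathrm{sW}}\widehat{\mathsf{LLPO}}\equiv_{\mathrm{sW}}\mathsf C_{2^{\mathbb N}}$.

*Proof.* We first prove $\mathsf C_{2^{\mathbb N}}\le_{\mathrm{sW}}\widehat{\mathsf{LLPO}}$. Given a non-empty $A=2^{\mathbb N}\setminus V2^{\mathbb N}$, we compute $D$ as in Lemma 3.2 and put

$$q_w(2s+i):=\begin{cases}1&\text{if }wi\in D_{s+1}\setminus D_s,\\0&\text{otherwise.}\end{cases}$$

Since $D$ is sibling-free, $q_w$ has at most one non-zero entry, and $\mathsf{LLPO}(q_w)=\{i:wi\notin D\}$. A solution of $q=(q_w)_{w\in2^*}$ is thus a map $r:2^*\to\{0,1\}$ that selects at each word a successor outside $D$. From $r$ alone we compute the sequence $x=W(r)$ defined by

$$x(n):=r(x[n]).$$

No non-empty prefix of $x$ lies in $D$, and $\varepsilon\notin D$ because $A\ne\emptyset$. Hence $x\notin D2^{\mathbb N}=V2^{\mathbb N}$, that is, $x\in A$.

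Next, $\mathsf{WKL}\le_{\mathrm{sW}}\mathsf C_{2^{\mathbb N}}$, because a list of the words outside $T$ describes $[T]$.

Finally, $\widehat{\mathsf{LLPO}}\le_{\mathrm{sW}}\mathsf{WKL}$. From an instance $(q_k)_k$ we compute the tree

$$T:=\{w\in2^*:(\forall k,s<|w|)\;q_k(2s+w(k))=0\}.$$

Its infinite paths are exactly the solutions of the instance. In particular, $T$ is infinite. ∎

The first reduction loses no solutions. Given $x\in A$, let $r$ follow $x$ along its prefixes and select any successor outside $D$ elsewhere. Then $W(r)=x$, so

$$W\big(\widehat{\mathsf{LLPO}}(q)\big)=A.\tag{1}$$

The lemma also detects covers.

**Corollary 3.4 (Covers).** *In Lemma 3.2 we have $V2^{\mathbb N}=2^{\mathbb N}$ if and only if $\varepsilon\in D$. Hence this condition is semi-decidable from a list of $V$, and if it holds, finitely many words of $V$ already cover $2^{\mathbb N}$.*

*Proof.* If $\varepsilon\notin D$, select at each word a successor outside $D$. Following these from the root gives a sequence outside $D2^{\mathbb N}$. If $\varepsilon\in D_s$, the words shown in the first $s$ steps cover $2^{\mathbb N}$. ∎

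Finitely many words outside an infinite tree $T$ cannot cover $2^{\mathbb N}$, as they miss the extensions of any longer node of $T$. So Corollary 3.4 also proves $[T]\neq\emptyset$, the classical fact that makes $\mathsf{WKL}$ well-defined.

## 4. Weak computability

In this section we study the operations below $\widehat{\mathsf{LLPO}}$. All proofs relativize to any oracle.

**Definition 4.1 (Weakly computable).** An operation $f$ is *weakly computable* if $f\le_{\mathrm W}\widehat{\mathsf{LLPO}}$.

By Theorem 3.3 this means $f\le_{\mathrm W}\mathsf C_{2^{\mathbb N}}$. In other words, $f$ has a *witness* $(A,H)$: from each name $p$ of an $x\in\operatorname{dom}(f)$ one computes a non-empty closed set $A_p\subseteq2^{\mathbb N}$, and $H$ is a computable function such that $H\langle p,r\rangle$ names a member of $f(x)$ for all $r\in A_p$.

To specify $A_p$ it suffices to give a procedure that *rejects* exactly the sequences $r\notin A_p$, each in finite time. We then list the prefixes of $r$ that cause rejection.

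The next proof is the independent choice argument of [BBP12]. As usual, $g\circ f$ is defined at $x\in\operatorname{dom}(f)$ if $f(x)\subseteq\operatorname{dom}(g)$.

**Proposition 4.2 (Composition).** *If $f$ and $g$ are weakly computable, then so is $g\circ f$.*

*Proof.* Let $(A,H)$ and $(B,H')$ be witnesses for $f$ and $g$, and let $p$ name a point of $\operatorname{dom}(g\circ f)$. We test in parallel whether $r\notin A_p$ and whether $t\notin B_{H\langle p,r\rangle}$, and reject $\langle r,t\rangle$ if either test succeeds. The second test is well-defined for $r\in A_p$, and for other $r$ its behavior is irrelevant. Some pairs survive, and for each of them $H'\langle H\langle p,r\rangle,t\rangle$ names a correct value. ∎

Let $Y$ be a computable metric space with dense sequence $(a_j)$. A name of $y\in Y$ is a sequence $q$ with $d(y,a_{q(n)})\le2^{-n}$ for all $n$. The space $\mathcal K_-(Y)$ consists of the compact subsets of $Y$, each named by a list of all its finite covers by rational open balls.

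**Lemma 4.3 (Images).** *Let $(A,H)$ be a witness for an operation with values in $Y$. Let $S_p$ be the set of points named by $H\langle p,r\rangle$ for $r\in A_p$. Then $S_p$ is non-empty and compact, and $p\mapsto S_p\in\mathcal K_-(Y)$ is computable.*

*Proof.* The set $S_p$ is a continuous image of $A_p$. Given a finite union $U$ of rational balls, reject $r$ if $r\notin A_p$ or if the output of $H\langle p,r\rangle$ confirms that the named point lies in $U$. Every $r$ is rejected if and only if $S_p\subseteq U$. By Corollary 3.4 this is semi-decidable. ∎

**Corollary 4.4 (Single-valued operations).** *Let $X$ be a represented space and $Y$ a computable metric space. Every weakly computable single-valued $f:\subseteq X\to Y$ is computable.*

*Proof.* Here $S_p=\{f(x)\}$. For each $n$, search for a single ball of radius $2^{-n}$ that covers $S_p$, and output its center. ∎

We now obtain Theorem 7.13 of [BG11]. The symbol $|_{\mathrm W}$ denotes incomparability.

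**Theorem 4.5 (Omniscience principles).** *We have*

$$\mathsf{LLPO}<_{\mathrm W}\mathsf{LPO}\;|_{\mathrm W}\;\widehat{\mathsf{LLPO}}<_{\mathrm W}\widehat{\mathsf{LPO}},$$

*and the non-reductions hold relative to every oracle.*

*Proof.* Given $q$, use $\mathsf{LPO}$ to ask whether some $q(2s)$ is non-zero. Answer $1$ if so and $0$ otherwise. This proves $\mathsf{LLPO}\le_{\mathrm{sW}}\mathsf{LPO}$ and, coordinatewise, the parallelized reduction.

Fix an oracle $z$. Since $\mathsf{LPO}$ is single-valued and discontinuous, Corollary 4.4 gives $\mathsf{LPO}\not\le_{\mathrm W}\widehat{\mathsf{LLPO}}$ relative to $z$. As $f\le_{\mathrm W}\widehat f$ always holds, also $\mathsf{LPO}\not\le_{\mathrm W}\mathsf{LLPO}$ and $\widehat{\mathsf{LPO}}\not\le_{\mathrm W}\widehat{\mathsf{LLPO}}$.

Suppose $\widehat{\mathsf{LLPO}}\le_{\mathrm W}\mathsf{LPO}$ relative to $z$. Since $\mathsf{LPO}$ returns one bit, every $z$-computable instance of $\widehat{\mathsf{LLPO}}$ has a $z$-computable solution. For $i\in\{0,1\}$ let $q_e(2s+i)$ be $1$ if $\varphi_e^z(e)$ halts in exactly $s$ steps with value $i$, and $0$ otherwise. Each solution of this instance differs from $\varphi^z_e$ at $e$, for every $e$. This is a contradiction. ∎

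The proof of Proposition 4.2 in [BG11] uses their Theorem 7.10. It asserts that for each computable partial $F$ on $2^{\mathbb N}$ there is a computable $G$ with $F\circ\widehat{\mathsf{LLPO}}=\widehat{\mathsf{LLPO}}\circ G$. This needs a correction. The values on the right are product sets, whereas for $F(r)=r(0)r(0)\dots$ the left side takes the value $\{0^{\mathbb N},1^{\mathbb N}\}$. The correct identity is

$$F\circ\widehat{\mathsf{LLPO}}=W\circ\widehat{\mathsf{LLPO}}\circ G.$$

Indeed, by Lemma 4.3 we can list the words $w$ for which $w2^{\mathbb N}$ misses $F(\widehat{\mathsf{LLPO}}(q))$, and then (1) applies.

## 5. Compact choice and selection

In this section we pass to computable metric spaces. The operation $\mathsf C_{\mathcal K(X)}$ maps a non-empty set in $\mathcal K_-(X)$ to its points.

If we can compute non-empty finite sets $F_0,F_1,\dots$, we let $r\in2^{\mathbb N}$ *pick* an element of each $F_n$ by its $n$-th block of bits, in such a way that every sequence of picks occurs.

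**Theorem 5.1 (Compact choice).** *For every computable metric space $X$ we have $\mathsf C_{\mathcal K(X)}\le_{\mathrm{sW}}\widehat{\mathsf{LLPO}}$. If there is a computable injection $\iota:2^{\mathbb N}\to X$, the two are strongly equivalent.*

*Proof.* Given a non-empty compact $L$, find for each $n$ a finite cover by balls of radius $2^{-n}$, and let $r$ pick one of their centers $c_n$. Reject $r$ if $L$ has a listed cover in which each ball $B(a,\rho)$ satisfies $d(a,c_n)>\rho+2^{-n}$ for some $n$.

If $(c_n)$ names a point of $L$, a ball containing that point fails the test, so $r$ survives. Otherwise every point of $L$ lies in a rational ball that passes the test, and $r$ is rejected by compactness. Every point of $L$ is named by some sequence of picks, so we have a witness.

To make the reduction strong, replace $A_p$ by $\{\langle g_p,r\rangle:r\in A_p\}$, where $g_p$ is the characteristic sequence of the graph of $p$. Then $p$ can be read off from any solution.

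Conversely, Lemma 4.3 computes $\iota(A)\in\mathcal K_-(X)$ from a non-empty closed $A\subseteq2^{\mathbb N}$. The partial inverse $\iota^{-1}$ has a witness: on input $y$, reject $r$ if $d(\iota(r),y)>0$. It is therefore computable by Corollary 4.4. Hence $\mathsf C_{2^{\mathbb N}}\le_{\mathrm{sW}}\mathsf C_{\mathcal K(X)}$. ∎

**Theorem 5.2 (Selection).** *Let $X$ be a represented space and $Y$ a computable metric space. An operation $f:\subseteq X\rightrightarrows Y$ is weakly computable if and only if from each name of $x\in\operatorname{dom}(f)$ one can compute a non-empty subset of $f(x)$ in $\mathcal K_-(Y)$. If $X$ is a computable metric space, this subset can be made to depend on $x$ only.*

*Proof.* The equivalence follows from Lemma 4.3 and Theorem 5.1.

For the last claim we use a compact set of names, as [BG11] does with Schröder's representation. Let $(a_j)$ be the dense sequence of $X$. Let $N(x)$ be the set of names $q$ of $x$ such that $d(x,a_j)\ge2^{-n-1}$ for all $n$ and all $j<q(n)$. It is non-empty, since we may take for $q(n)$ the least $j$ with $d(x,a_j)<2^{-n-1}$.

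From any name $p$ of $x$ we can find numbers $b(n)$ with $d(x,a_{b(n)})<2^{-n-1}$. Then $q(n)\le b(n)$ for all $q\in N(x)$. Moreover, $q\notin N(x)$ is semi-decidable from $p$.

Let $(A,H)$ be a witness for $f$. Let $r$ pick a sequence $q\le b$, reject $\langle r,t\rangle$ if $q\notin N(x)$ or $t\notin A_q$, and output $H\langle q,t\rangle$. This is a new witness for $f$. Its set $S_p$ consists of the points named by $H\langle q,t\rangle$ with $q\in N(x)$ and $t\in A_q$, so it depends on $x$ only. Now apply Lemma 4.3. ∎

Theorem 8.7 of [BG11] asserts the last claim for every represented space $X$, but some hypothesis on $X$ is needed. Let $X$ be $2^{\mathbb N}$ modulo eventual equality, represented by the quotient map $p\mapsto\bar p$. The operation $f:X\rightrightarrows2^{\mathbb N}$ that maps a class to its members is computable.

Suppose $s:X\to\mathcal K_-(2^{\mathbb N})$ were computable with $\emptyset\ne s(x)\subseteq f(x)$. Choose a clopen $U$ that contains $s(\overline{0^{\mathbb N}})$ and misses $s(\overline{1^{\mathbb N}})$. The set $\{p:s(\bar p)\subseteq U\}$ is open, non-empty and invariant under finite changes. It is therefore all of $2^{\mathbb N}$, which fails at $1^{\mathbb N}$.

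## 6. Conclusions

We have derived the equivalence of Weak Kőnig's Lemma and parallelized $\mathsf{LLPO}$ from one rule for rewriting lists of words. The rule has two possible outcomes. If it produces the empty word, it has found a finite subcover of Cantor space. If it never does, its output is an instance of $\widehat{\mathsf{LLPO}}$ whose solutions lead to exactly the uncovered points. The second outcome gives the main theorem and closure under composition. The first gives the computability of single-valued weakly computable operations and, with it, the separation of $\mathsf{LPO}$ from $\widehat{\mathsf{LLPO}}$.
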